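\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Shell crossing in the spherically symmetric Einstein--Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a sharp criterion for shell crossing in the spherically
  symmetric collapse of a perfect fluid.  For a genuinely nonlinear
  barotropic law, with sound speed bounded away from the speed of
  light, the density can blow up at a first singularity of positive
  radius if and only if $\int^\infty\sqrt{p'}\,(\rho+p)^{-1}d\rho$
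  converges.  We also exclude shell crossing for a class of
  non-isentropic fluids which contains the relativistic ideal gas.
  Unbounded pressure alone does not exclude it: for $p=k\rho^\nu$ at
  high density, $0<\nu<1$, we construct a smooth asymptotically flat
  solution in which a positive mass collapses onto a sphere, with
  infinite pressure, in view of null infinity.
\end{abstract}

2020\textit{ Mathematics Subject Classification:} 83C75, 35Q75, 35L67.

\section{Introduction}

A self-gravitating perfect fluid with energy density $\rho$, pressure
$p$ and four-velocity $U$ is governed by the Einstein--Euler equations,
\begin{equation}
  \mathrm{Ric}-\tfrac12\,R\,g=8\pi\,T,\qquad
  T=(\rho+p)\,U\otimes U+p\,g.
\label{EE}
\end{equation}
In spherical symmetry the density may become infinite at the center, or
on a sphere of positive radius where neighboring shells of matter run
into each other.  The second event is called shell crossing.

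We ask which equations of state allow it.  Yodzis, Seifert and M\"uller
zum Hagen showed in 1973 that shell crossing in dust produces naked
singularities~\cite{YSM}, and in 1974 they extended this to fluids with
bounded pressure~\cite{MYS}; see also~\cite{Seifert}.  Since then it has
been widely expected that a realistic pressure removes these
singularities, and their absence is often taken as a hypothesis in
studies of collapse.  To our knowledge there has been no general proof
of this expectation, and no example of shell crossing with unbounded
pressure from regular data.

The dust case is now well understood~\cite{PH,Bick,Smith}.  For
collisionless matter and charged scalar fields, first singularities of
positive radius are excluded by the extension principles of
Dafermos--Rendall and Kommemi~\cite{DR,Kom}.  A fluid cannot obey such a
principle, because it forms shocks, so the question is whether anything
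worse than a gradient can blow up.  Breakdown and continuation for
fluids were studied in plane symmetry in~\cite{RS}, and Riemann
invariants were used for linear laws in Gowdy symmetry in~\cite{GL}.
Recently Yang~\cite{Yang} bounded the density on non-central flow lines
for a quadratic cold law, under a hypothesis on the escape of light to
infinity.  At the center, naked singularities do occur for
$p=k\rho$ with $k$ small~\cite{OP,GHJ}.

In this paper we answer the question for genuinely nonlinear barotropic
laws whose sound speed stays away from the speed of light.  Shell
crossing is possible exactly when
\begin{equation}
  \int^\infty\frac{\sqrt{p'(\rho)}}{\rho+p(\rho)}\;d\rho<\infty.
\label{crit}
\end{equation}
When the integral diverges, we bound the density, velocity and curvature
near every non-central first singularity.  The data may be large and the
spheres may be trapped.  We prove the same bounds for a class of fluids
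with variable entropy.  Bounded pressure implies \eqref{crit}, by the
Cauchy--Schwarz inequality, but the converse is false.  For instance
\eqref{crit} holds for $p=k\rho^\nu$ with $0<\nu<1$, and for these laws
we obtain a globally naked shell crossing from smooth data on $\RR^3$.

The integral in \eqref{crit} is the thermodynamic part of the Riemann
invariants.  Gravity changes these invariants by the integral of a
connection form along a sound ray, and we control this integral with the
$L^1$ estimates for the metric used in~\cite{DR,Kom}.  As in Chen, Young
and Zhang~\cite{CYZ}, the remaining term is integrated against the
variation of the entropy.  We make that variation small by showing that
mass cannot concentrate.  When \eqref{crit} holds, the Riemann
invariants no longer control the density, but a shock may still form
before the density blows up.  To avoid this we reverse time, pose data
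on the light cone of the singularity, and construct a pure rarefaction.
We use gradient variables of the kind introduced by Chen~\cite{C1,C2},
and take the density as the time coordinate.  The singular part of the
Riccati equations then becomes linear and dissipative.

Our results concern classical solutions, up to their first singularity.
We do not treat laws whose sound speed tends to the speed of light, and
we make no claim that the singularities we construct are stable.

In Section~2 we prove the \emph{a priori} bounds.  In Section~3 we
construct shell-crossing singularities under \eqref{crit}, which gives
the criterion.  In Section~4 we place the power law examples in an
asymptotically flat spacetime.

\section{Einstein--Euler equations}

We consider a barotropic law $p=p(\rho)$, smooth for $\rho>0$, or a law
$\rho=\rho(p,s)$, smooth for $p>0$ and $s\in\RR$.  In the second case
the entropy $s$ satisfies $Us=0$.  The sound speed is given by
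$c^2=\partial p/\partial\rho$ at fixed $s$, and we assume throughout
that
\begin{equation}
  0<c\le c_0<1,\qquad 0<p\le c_0^2\,\rho.
\label{causal}
\end{equation}
We define the functions $\psi$, the particle density $n$ and the
enthalpy $h$ by
\begin{equation}
  \psi:=\int\frac{c\,d\rho}{\rho+p},\qquad
  \log n:=\int\frac{d\rho}{\rho+p},\qquad
  h:=\frac{\rho+p}{n}.
\label{thermo}
\end{equation}
The integrals start at $\rho=1$ for a barotropic law, and are otherwise
taken at fixed $s$ from $p=1$.  At fixed $s$ we have
$d\log h=dp/(\rho+p)=c\,d\psi$.  The letter $K$ denotes constants which
may change from line to line.

\subsection{Coordinates}

In double null coordinates,
\[
  g=-\Omega^2\,du\,dv+r^2\,g_{S^2},\qquad
  U=\frac{e^{-\theta}\partial_u+e^{\theta}\partial_v}{\Omega},\qquad
  E=\frac{-e^{-\theta}\partial_u+e^{\theta}\partial_v}{\Omega},
\]
where $E$ is the unit radial vector orthogonal to $U$.  Then
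\[
  T_{uu}=\tfrac14\Omega^2(\rho+p)e^{2\theta},\quad
  T_{vv}=\tfrac14\Omega^2(\rho+p)e^{-2\theta},\quad
  T_{uv}=\tfrac14\Omega^2(\rho-p),
\]
and the Einstein equations are
\begin{align}
  (r^2)_{uv}&=-\tfrac12\Omega^2+2\pi r^2\Omega^2(\rho-p),\label{ruv}\\
  \big(\log(r\Omega^2)\big)_{uv}
     &=\frac{\Omega^2}{4r^2}-\pi\Omega^2(\rho+3p),\label{Ouv}\\
  (\Omega^{-2}r_u)_u&=-4\pi r\,\Omega^{-2}T_{uu},\qquad
  (\Omega^{-2}r_v)_v=-4\pi r\,\Omega^{-2}T_{vv}.\label{ray}
\end{align}
The Hawking mass is $m=\frac r2(1+4\Omega^{-2}r_ur_v)$.  With
\[
  \omega:=d\theta+\omega_0,\qquad
  \omega_0:=(\log\Omega)_v\,dv-(\log\Omega)_u\,du,
\]
the Euler equations read
\[
  U\rho+(\rho+p)\Big(\omega(E)+\frac{2\,Ur}{r}\Big)=0,\qquad
  Ep+(\rho+p)\,\omega(U)=0.
\]
We divide these by $(\rho+p)/c$ and $\rho+p$, respectively, and add and
subtract.  Since $Up=c^2\,U\rho$, the derivatives $D_\pm:=U\pm c\,E$
along sound rays satisfy
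\begin{equation}
  D_\pm(\psi\pm\theta)
   =\psi_s\,D_\pm s\mp\omega_0(D_\pm)-\frac{2c}{r}\,Ur,
\label{riem}
\end{equation}
where $\psi_s$ is taken at fixed $p$, and is absent for a barotropic law.

The past of a first singularity is a null rectangle with its future
vertex removed, so we set
\[
  \cR:=[0,1]^2\setminus\{q\},\qquad q:=(1,1).
\]
A \emph{classical solution} on $\cR$ has $r\in C^2$ and
$\Omega,\rho,s,\theta\in C^1$, with $\Omega_{uv}$ continuous and
$r,\Omega,\rho>0$.  As in~\cite{Kom}, we consider vertices for which
\begin{equation}
  0<\inf_\cR r\le\sup_\cR r<\infty,\qquad
  \iint_\cR\Omega^2\,du\,dv<\infty,
\label{noncentral}
\end{equation}
and we call these \emph{non-central}.  We call $q$ a
\emph{shell-crossing singularity} if it is non-central and $\rho$ is
unbounded on $\cR$.  In collapse problems one has $r_u<0$ on $\{u=0\}$.
Then \eqref{ray} gives $\Omega^2\le-K\,r_u$, and \eqref{noncentral}
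reduces to $\inf r>0$.

\subsection{Bounds for the density and velocity}

\begin{theorem}
\label{Tbound}
Assume \eqref{causal} and one of the following conditions:
\begin{enumerate}
\item[(i)] the law is barotropic, and the integral in \eqref{crit}
  diverges;
\item[(ii)] $\int^\infty dp/(\rho+p)=\infty$ for each $s$, and
  $|\psi_s|\le K(1+|\psi|)$ for $s$ in any bounded set.
\end{enumerate}
For any classical solution on $\cR$ with $q$ non-central, the functions
$\rho$ and $\theta$ are bounded on $\cR$, and so is the Riemann tensor
in the rest frame of the fluid.  In particular, $q$ is not a
shell-crossing singularity.
\end{theorem}

Condition (ii) holds for the ideal gas
$\rho=(pe^{-s})^{1/\gamma}+p/(\gamma-1)$, $1<\gamma<2$, with
$c_0^2=\gamma-1$.  Indeed, $c$ is a function of the temperature
$\Theta=p^{1-1/\gamma}e^{s/\gamma}$, and
$d\psi=c\,d\log\Theta/(\gamma-1)$ at fixed $s$, so $\psi_s$ is bounded.
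The theorem follows from two lemmas.

\begin{lemma}
\label{Lmetric}
If $q$ is non-central, then $\log\Omega$ is bounded on $\cR$, and there
are $A,B\in L^1(0,1)$ such that
\[
  |r_u|+|(\log\Omega)_u|\le A(u),\qquad
  |r_v|+|(\log\Omega)_v|\le B(v).
\]
\end{lemma}

\begin{proof}
Integrate \eqref{ruv} over $[0,u]\times[0,v]$ and let $(u,v)\to q$.  By
\eqref{noncentral}, the positive function $\Omega^2(\rho-p)$ is
integrable, and by \eqref{causal} so is $\Omega^2\rho$.  Thus the right
sides of \eqref{ruv} and \eqref{Ouv} are in $L^1(\cR)$.  Integrating
\eqref{Ouv} in both variables bounds $\log\Omega$.  Integrating both
equations in $v$ alone shows that we can take
\[
  A(u):=K\Big(1+\int_0^1\Omega^2(1+\rho)(u,v)\;dv\Big),
\]
and $B$ is obtained in the same way.
\end{proof}

Conservation of particles says that the form
\[
  d\mu:=\tfrac12\,r^2n\,\Omega\,(e^{-\theta}dv-e^{\theta}du)
\]
is closed.  Its potential $\mu$ is constant on flow lines and strictly
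monotone on sound rays.  We write $\cR_\delta:=\cR\cap[1-\delta,1]^2$.

\begin{lemma}
\label{Lmass}
Assume (ii), and let $q$ be non-central.  Then $s$ is a bounded
Lipschitz function of $\mu$, and the oscillation of $\mu$ on
$\cR_\delta$ tends to zero with $\delta$.
\end{lemma}

\begin{proof}
Every flow line meets the compact set $\{u=0\}\cup\{v=0\}$.  There $s$
is piecewise $C^1$, and $\mu$ is strictly monotone with derivative
bounded away from zero.  This gives the first statement.

The equation $\nabla\cdot T=0$ consists of
\[
  (r^2T_{vv})_u+(r^2T_{uv})_v
   =2r^2T_{uv}(\log\Omega)_v-\Omega^2p\,r\,r_v
\]
and the same identity with $u$ and $v$ exchanged.  Set
$J^u:=r^2(T_{vv}+T_{uv})$ and $J^v:=r^2(T_{uu}+T_{uv})$, which are
positive.  Since $\Omega^2p\le K\,T_{uv}$, Lemma~\ref{Lmetric} gives
\[
  (J^u)_u+(J^v)_v\le K\big(A(u)\,J^u+B(v)\,J^v\big).
\]
So $(J^u,J^v)\exp(-K\int_0^uA-K\int_0^vB)$ has nonpositive divergence,
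and the weight is bounded below.  We integrate over
$\cR\cap\{u+v\le2-\delta\}$ and use
$J^u+J^v\ge r^2\Omega^2\rho\cosh^2\theta$.  On the diagonal
$\Sigma_\delta=\cR\cap\{u+v=2-\delta\}$ we get
\begin{equation}
  \int_{\Sigma_\delta}\rho\cosh^2\theta\;dv\le K,
\label{energy}
\end{equation}
with $K$ independent of $\delta$.

By (ii) and Dini's theorem, $h\to\infty$ as $p\to\infty$, uniformly for
bounded $s$.  Given $\eta>0$, there is therefore $p_1$ such that
$n\le\eta\rho$ for $p\ge p_1$.  For $p\le p_1$ the ratio $n^2/\rho$ is
bounded, because it increases with $p$.  In both cases
\[
  n\cosh\theta\le\eta\,\rho\cosh^2\theta+K_\eta.
\]
As $\mu_u<0<\mu_v$, the extreme values of $\mu$ on $\cR_\delta$ are
attained at the ends of $\Sigma_\delta$.  By \eqref{energy}, they differ
by
\[
  \int_{\Sigma_\delta}r^2n\,\Omega\cosh\theta\;dv
   \le K\eta+K\,K_\eta\,\delta.
\]
We let $\delta\to0$ and then $\eta\to0$.
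\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tbound}]
We have $\Omega\,D_\pm u=(1\mp c)e^{-\theta}$ and
$\Omega\,D_\pm v=(1\pm c)e^{\theta}$.  So $u$ and $v$ increase along
sound rays, and
\[
  |Ur|\le\frac{|r_u|\,D_\pm u+|r_v|\,D_\pm v}{1-c_0}.
\]
By Lemma~\ref{Lmetric}, the last two terms of \eqref{riem} have integral
at most $K(\int A+\int B)$ along any sound ray.  In case (i), we follow
the rays back to $\{u=0\}\cup\{v=0\}$ and conclude that $\psi\pm\theta$
are bounded.

In case (ii), fix a point of $\cR_\delta$, and let $M$ be the maximum of
$|\psi\pm\theta|$ over its causal past in $\cR_\delta$, which is
compact.  Then $|\psi|\le M$ on that set.  By Lemma~\ref{Lmass}, the
variation of $s$ along any sound ray in $\cR_\delta$ is at most some
$e(\delta)$, with $e(\delta)\to0$.  Integrating \eqref{riem} from the
past edges of $\cR_\delta$, which are compact subsets of $\cR$, we find
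\[
  M\le K_\delta+K\,e(\delta)\,(1+M),
\]
where $K$ does not depend on $\delta$.  We fix $\delta$ so that
$Ke(\delta)\le\frac12$.  This bounds $\psi\pm\theta$ on $\cR_\delta$,
and the rest of $\cR$ is relatively compact.

In both cases $\psi\to\infty$ as $\rho\to\infty$, uniformly for bounded
$s$; in case (ii) this is because $d\psi\ge d\log h$.  Hence $\rho$ and
$\theta$ are bounded.  By \eqref{ruv}, so are $r_u$, $r_v$ and $m$.  The
components of the Riemann tensor in the rest frame are linear
combinations of $\rho$, $p$ and $m/r^3$, and the result follows.
\end{proof}

\section{Barotropic fluids with shell crossing}

We now take a barotropic law satisfying \eqref{causal} and \eqref{crit}.
We assume genuine nonlinearity at high density, in the weak form
\begin{equation}
  (\rho+p)\,p''+2p'(1-p')\ge0\quad\text{for large }\rho.
\label{gnl}
\end{equation}

\begin{theorem}
\label{Tcross}
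Assume \eqref{causal}, \eqref{crit} and \eqref{gnl}.  There is a
classical solution on $\cR$ for which $q$ is non-central,
$r_u<0<r_v$, $2m/r\le\frac14$, and $\rho\to\infty$ at $q$.  The flow
lines which end at $q$ carry a positive particle number.  If
$p=k\rho^\nu$ for large $\rho$, with $k>0$ and $0<\nu<1$, the solution
is $C^\infty$ on $\cR$.
\end{theorem}

Together with Theorem~\ref{Tbound}, this gives our main result.

\begin{cor}
A barotropic law satisfying \eqref{causal} and \eqref{gnl} admits a
classical solution with a shell-crossing singularity if and only if
\eqref{crit} holds.
\end{cor}

For example, if $p=\rho/(\log\rho)^j$ for large $\rho$, with $j>0$, then
shell crossing is possible exactly when $j>2$.

We use the following standard facts about quasilinear symmetrizable
hyperbolic systems~\cite[Ch.~2]{Majda}.  Smooth data on a curve which is
spacelike for the characteristic speeds determine a local smooth
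solution.  It is unique in the domain of determinacy.  It continues as
long as it stays in a compact set of states and its first derivatives
are bounded.

\subsection{Equations and coordinates}

By \eqref{crit}, $\psi$ and $h$ have finite limits as $\rho\to\infty$.
We rescale $n$ so that $h\to1$, and set
\[
  y:=\psi(\infty)-\psi,\qquad \tau:=\frac1n,\qquad N:=\frac1h,\qquad
  \kappa:=\frac{c}{h\tau}.
\]
Infinite density corresponds to $y=0$, where $\tau=0$.  From
\eqref{thermo},
\begin{equation}
  \frac{d\tau}{dy}=\frac1{\kappa h},\qquad
  \frac{d\log h}{dy}=-c,\qquad
  \frac{dp}{dy}=-\kappa h^2,
\label{yder}
\end{equation}
and
\[
  \ell:=-\frac{d\log\kappa}{dy}=\frac{(\rho+p)p''+2p'(1-p')}{2c^3}.
\]
We restrict to an interval $0<y\le y_*$ on which $\ell\ge0$ and
$\frac12\le h\le1$.  As $\kappa$ is nonincreasing, \eqref{yder} gives
$\tau\le2y/\kappa$ and $p\le p(y_*)+y_*\kappa$.  Also
$\tau\rho+\tau p=h$.  It follows that $c\le2y$, and that the functions
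\begin{equation}
  c,\quad N,\quad\tau,\quad\tau p,\quad\tau\rho,\quad
  1/\kappa,\quad p/\kappa
\label{coeffs}
\end{equation}
are bounded.  When $p=k\rho^\nu$ we compute
\[
  c=\sqrt\nu\,\tan\frac{(1-\nu)\,y}{2\sqrt\nu},\qquad
  \frac p\rho=\frac{c^2}\nu,\qquad\frac{d\log\tau}{dy}=\frac1c.
\]
In this case $y\ell$ and each function in \eqref{coeffs} is a
nonnegative power of $y$ times a function smooth on $[0,y_*]$.

We use the comoving coordinates of Misner and Sharp~\cite{MS},
\[
  g=-N^2dt^2+L^2dx^2+r^2g_{S^2},\qquad L:=\tau/r^2,\qquad
  U=N^{-1}\partial_t,
\]
in which $4\pi x$ is the particle number.  Set
\[
  V:=Ur,\qquad\Gamma:=\sqrt{1+V^2-2m/r},\qquad C:=cN/L=r^2\kappa.
\]
When $Er>0$, equations \eqref{EE} are equivalent to
\begin{equation}
\begin{aligned}
  y_t-\frac C\Gamma\,V_x&=\frac{2cNV}{r},&
  V_t-C\Gamma\,y_x&=-N\Big(\frac m{r^2}+4\pi rp\Big),\\
  r_t&=NV,& m_t&=-4\pi r^2pNV,
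\end{aligned}
\label{MS}
\end{equation}
together with the constraints
\begin{equation}
  r_x=L\Gamma,\qquad m_x=4\pi r^2\rho\,r_x=4\pi\tau\rho\,\Gamma.
\label{constr}
\end{equation}
System \eqref{MS} is symmetrizable, with speeds $\pm C$ and $0$.  It
implies
\[
  L_t=NV_x/\Gamma,\qquad N_x/L=Cy_x,\qquad \Gamma_t=VN_x/L,
\]
so that $(r_x-L\Gamma)_t=0$.  When $r_x=L\Gamma$, it also gives
$(m_x-4\pi r^2\rho\,r_x)_t=0$.  Thus the constraints propagate.
Differentiating the equation for $V$ and using \eqref{constr}, we get
the equation for the curvature of the $(t,x)$ plane,
\begin{equation}
  \Big(\frac{V_x}\Gamma\Big)_t-(Cy_x)_x
   =\frac{2Nm\tau}{r^5}-\frac{4\pi}{r^2}.
\label{gauss}
\end{equation}
All these equations are invariant under $(t,V)\mapsto(-t,-V)$.  We
construct a solution which expands out of a singularity, and reverse
time at the end.

\subsection{Coupled Riccati equations}

Let $\partial_\pm:=\partial_t\pm C\partial_x$, and define gradient
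variables
\[
  \alpha:=\frac{\partial_-y}{C},\qquad\beta:=\frac{\partial_+y}{C},
  \qquad a:=\frac1\alpha,\qquad b:=\frac1\beta.
\]
Let $\cK$ be the closed cube in $(a,b,r,V,m)$ with center
$(1,1,1,0,\frac1{10})$ and half-side $\frac1{100}$.  On $\cK$ we have
$2m/r\le\frac14$ and $\Gamma>|V|$.  Also $y_t>0$, so $(y,x)$ are
coordinates.  We write $Z$ for the $x$ derivative at fixed $y$, and
$\Phi:=(t,r,V,m)$.

\begin{lemma}
For smooth solutions of \eqref{MS}, \eqref{constr} with values in $\cK$,
\begin{equation}
\begin{aligned}
  (\partial_y+bZ)\,a&=\tfrac12\ell\,(b-a)+f_+,\\
  (\partial_y-aZ)\,b&=\tfrac12\ell\,(a-b)+f_-,
\end{aligned}
\qquad
  \partial_y\Phi=g_0,\qquad Z\Phi=g_1.
\label{ab}
\end{equation}
Here $f_\pm$, $g_0$ and $g_1$ are polynomials in the functions
\eqref{coeffs}, whose coefficients are smooth functions on $\cK$.
\end{lemma}

\begin{proof}
By definition and by \eqref{MS},
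\begin{equation}
  y_t=C\,\frac{\alpha+\beta}2,\qquad y_x=\frac{\beta-\alpha}2,\qquad
  \frac{V_x}\Gamma=\frac{\alpha+\beta}2-\frac{2\tau V}{r^3}.
\label{grads}
\end{equation}
The identity $y_{tx}=y_{xt}$ and equation \eqref{gauss} become
\[
  (\alpha-\beta)_t+\big(C(\alpha+\beta)\big)_x=0,\qquad
  (\alpha+\beta)_t+\big(C(\alpha-\beta)\big)_x=2R_0,
\]
where $R_0$ is the right side of \eqref{gauss} plus $(2\tau V/r^3)_t$.
Using $\tau_t=r^2N(\alpha+\beta)/2$ and $\tau C=r^2cN$, we find
\[
  R_0=\frac Nr\big(V(\alpha+\beta)-c\,\Gamma(\alpha-\beta)\big)
     -\frac{4\pi(1+2N\tau p)}{r^2}-\frac{6N\tau V^2}{r^4}.
\]
Since $C_x=\frac12\ell C(\alpha-\beta)+2cN\Gamma/r$, adding and
subtracting gives
\begin{align*}
  \partial_+\alpha&=-\tfrac12\ell C\,\alpha(\alpha-\beta)+R_+,&
    R_+&:=R_0-2cN\Gamma\alpha/r,\\
  \partial_-\beta&=-\tfrac12\ell C\,\beta(\beta-\alpha)+R_-,&
    R_-&:=R_0+2cN\Gamma\beta/r.
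\end{align*}
Now $\partial_+=C\beta(\partial_y+bZ)$ and
$\partial_-=C\alpha(\partial_y-aZ)$.  This yields the equations for $a$
and $b$, with $f_+=-a^2bR_+/C$ and $f_-=-ab^2R_-/C$.  Finally,
\[
  g_0=\frac2{\alpha+\beta}\,\frac{\Phi_t}C,\qquad
  g_1=\Phi_x+\frac{\alpha-\beta}{\alpha+\beta}\,\frac{\Phi_t}C,
\]
and $\Phi_t/C$ and $\Phi_x$ have the stated form by \eqref{MS},
\eqref{constr} and \eqref{grads}.
\end{proof}

The only unbounded coefficient in \eqref{ab} is $\ell$.  It is
nonnegative and depends on $y$ alone.

\subsection{Construction of the solution}

Fix a small $x_0>0$, and set $I:=[-x_0,x_0]$,
\[
  \varphi:=0\ \text{ on }I,\qquad
  \varphi(x):=\exp\big(-(|x|-x_0)^{-2}\big)\ \text{ off }I,\qquad
  \delta:=\varphi(2x_0).
\]
For $0\le\eps\le\delta$ we consider the convex region
\[
  \Delta_\eps:=\{(y,x):\ \varphi(x)+\eps\le y\le\delta+\eps\},
\]
and we identify $I$ with the segment $\{y=0\}$ of $\Delta_0$.  Constants
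$K$ will be independent of $\eps$ and $x_0$.

For $\eps>0$, let $y_0:=\varphi+\eps$ and
$\chi:=\sgn(x)\,\varphi/y_0$, which is smooth.  On the curve $y=y_0(x)$,
$|x|\le3x_0$, we prescribe
\begin{equation}
  \alpha=1-\varphi'-\chi c,\qquad\beta=1+\varphi'+\chi c,\qquad
  \frac{d\Phi}{dx}=g_1+\varphi'g_0,
\label{data}
\end{equation}
with $\Phi=(0,1,0,\frac1{10})$ at $x=0$.  As $x_0\to0$, these data tend
to the center of $\cK$, uniformly in $\eps$.  The first component of the
ODE is
\begin{equation}
  \frac{dt}{dx}=-\frac{\chi c}C=-\chi\,\frac LN.
\label{slope}
\end{equation}
Since $|\chi c|<1$, the curve is spacelike for \eqref{MS}, and there is
a local smooth solution with these values of $y,r,V,m$.  Its first
derivatives on the curve are determined by \eqref{MS} and the tangential
derivatives.  The values given by \eqref{MS}, \eqref{constr},
\eqref{grads} and \eqref{data} satisfy these same linear equations.
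Hence the constraints hold, and $\alpha$, $\beta$ have the prescribed
values.

We take $x_0$ so small that $|\varphi'|<\frac14$.  Then a backward
characteristic from a point of $\Delta_\eps$ stays in $\Delta_\eps$
until it meets the data curve, and it meets it transversally.

\begin{lemma}
\label{Lmax}
Suppose that $0<a,b\le2$, and that $P$ and $Q$ are $C^1$ solutions of
\[
  (\partial_y+bZ)P=\tfrac12\ell\,(Q-P)+G_+,\qquad
  (\partial_y-aZ)Q=\tfrac12\ell\,(P-Q)+G_-
\]
on $\Delta_\eps\cap\{y\le y_1\}$.  Let $M_0$ bound $|P|$ and $|Q|$ on
the data curve, and let $e(y)$ be the maximum of $|G_\pm|$ at heights up
to $y$.  Then $|P|,|Q|\le M_0+\int_\eps^ye$.
\end{lemma}

\begin{proof}
Let $H(y):=M_0+\eta+\int_\eps^y(e+\eta)$, with $\eta>0$.  Suppose
$\max(|P|,|Q|)$ reaches $H$, and take a lowest point where it does, say
with $P=H\ge|Q|$.  This point is not on the data curve, so
$(\partial_y+bZ)P\ge e+\eta$ there.  The equation gives
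$(\partial_y+bZ)P\le e$, a contradiction.  Now let $\eta\to0$.
\end{proof}

\begin{lemma}
\label{Llimit}
For small $x_0$ and $0<\eps\le\delta$, the solution exists on
$\Delta_\eps$ and takes values in $\cK$.  Along a sequence $\eps\to0$,
the functions $\Phi$ converge uniformly on $\Delta_0$, and $a$, $b$
converge locally uniformly on $\Delta_0\setminus I$.
\end{lemma}

Here we compare functions on $\Delta_\eps$ and $\Delta_0$ by translating
in $y$.

\begin{proof}
While the solution lies in $\cK$, the functions $f_\pm$ and $g_0$ are
bounded.  We apply Lemma~\ref{Lmax} to $(a-1,b-1)$, and integrate
$\partial_y\Phi=g_0$ from the data curve.  The distance to the center of
$\cK$ then exceeds its maximum over the data by at most $K\delta$, so
the solution cannot reach $\partial\cK$.  For fixed $\eps$ this bounds
the first derivatives of $y,r,V,m$ with respect to $(t,x)$.  The level
curves of $y$ are spacelike for \eqref{MS}, so the solution continues to
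all of $\Delta_\eps$.

By \eqref{ab}, the functions $\Phi$ are uniformly Lipschitz, and we pass
to a uniformly convergent sequence.  Away from $I$, the maps
$(y,x)\mapsto(t,x)$ are locally bi-Lipschitz, uniformly in $\eps$.  So
the limit of $C=r^2\kappa(y)$ is locally Lipschitz in $(t,x)$ there.  It
follows that backward characteristics from points which converge to
$X\in\Delta_0\setminus I$ converge uniformly to the unique limiting
characteristic from $X$, and their feet converge as well.  The data for
$a$ and $b$ converge uniformly to continuous functions, because
$|\chi c|\le2\varphi$.

We use Lax's integrating factor~\cite{Lax}, $z:=\kappa^{-1/2}$.  It is
bounded and nondecreasing, so $z'\in L^1(0,y_*)$.  As $z'=\frac12\ell z$,
\[
  (\partial_y+bZ)(za)=z'b+zf_+.
\]
Along a characteristic $x=x(y)$ of this equation $x'=b$, so
\begin{equation}
  (za)(X)=(za)(\text{foot})+\int z'(y)\,x'(y)\;dy+\int zf_+\;dy,
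\label{duh}
\end{equation}
and there is a similar formula for $zb$.

We compare upper and lower limits, as in~\cite{BP}.  Let $\Lambda(X)$ be
the difference between the $\limsup$ and the $\liminf$ of $za$ as
$\eps\to0$ and $X'\to X$, or the same difference for $zb$ if that is
larger.  Take two sequences which realize these limits, and subtract
the corresponding identities \eqref{duh}.  The first terms have the same
limit.  So do the second terms, since the slopes $x'$ are bounded and
have the same weak-$*$ limit.  For fixed $y$, the function $zf_\pm$ is
Lipschitz in $(za,zb,\Phi)$ with a uniform constant.  Fatou's lemma now
gives $\Lambda(X)\le K\delta\sup\Lambda$.  As $\Lambda$ is bounded, it
vanishes if $K\delta<1$.  This is the asserted convergence.
\end{proof}

Thus $a$ and $b$ are continuous on $\Delta_0\setminus I$ in the limit,
and by \eqref{ab} the functions $\Phi$ converge there in $C^1_{loc}$.
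The limit is a $C^1$ solution of \eqref{MS} and \eqref{constr}, and it
satisfies \eqref{gauss} weakly.

\begin{lemma}
\label{Lsmooth}
If $p=k\rho^\nu$ for large $\rho$ and $x_0$ is small, then the limit is
$C^\infty$ on $\Delta_0\setminus I$.
\end{lemma}

\begin{proof}
It is enough to bound $Z^ja$ and $Z^jb$ on $\Delta_\eps$ for each $j$,
uniformly in $\eps$.  All other derivatives are then bounded away from
$y=0$ by \eqref{ab}.

{\bf 1.} We first bound them on the data curve.  For every $i\ge0$ and
$\eta>0$ we have $|\varphi^{(i)}|\le K_{i,\eta}\,\varphi^{1-\eta}$.
Hence $\chi^{(i)}=O(y_0^{-\eta})$, and all $x$ derivatives of the data
for $a-1$ and $b-1$, including those of order zero, are
$O(y_0^{1-\eta})$.

Fix a point $(y_1,x_1)$ on the curve and $\eta=1/(j+1)$, and rescale by
\[
  y=y_1Y,\qquad x=x_1+y_1^\eta\,\xi,\qquad
  (a,b)=(1,1)+y_1^{1-\eta}(\hat a,\hat b).
\]
The first equation in \eqref{ab} becomes
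\[
  \hat a_Y+y_1^{1-\eta}\,b\,\hat a_\xi
   =\tfrac12\,y_1\ell\,(\hat b-\hat a)+y_1^\eta f_+.
\]
The second is similar, and $\Phi_Y=y_1g_0$.  By the remark after
\eqref{coeffs}, all derivatives of the coefficients of this system are
bounded near $Y=1$, uniformly in $y_1$.  At $\xi=0$, all derivatives of
the curve $Y=y_0/y_1$ and of the data for $\hat a$, $\hat b$, $\Phi$ are
uniformly bounded.  To solve for the derivatives transverse to the curve
we divide only by $1-b\varphi'$ and $1+a\varphi'$, which exceed
$\frac12$.  Successive differentiation of the system therefore bounds
every derivative of $(\hat a,\hat b)$ at the chosen point.  Scaling
back,
\[
  |Z^ja|+|Z^jb|\le K_j\,y_1^{1-\eta-j\eta}=K_j.
\]

{\bf 2.} Since $Z\ell=0$, the pair $(Z^ja,Z^jb)$ solves the system of
Lemma~\ref{Lmax}.  Let $M_j(y)$ be its maximum modulus at heights up to
$y$.  For $j=1$ we have $|G_\pm|\le K(1+M_1)^2$, because $Z\Phi=g_1$ is
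bounded.  So
\[
  M_1(y)\le K_1+K\int_\eps^y(1+M_1)^2,
\]
which bounds $M_1$ when $\delta$ is small.  For $j\ge2$, the bounds of
lower order give $|G_\pm|\le K_j(1+M_j)$, and Gronwall's inequality
completes the induction.
\end{proof}

\subsection{Singularity formation}

\begin{proof}[Proof of Theorem~\ref{Tcross}]
Since $t$ increases strictly with $y$, the map $(y,x)\mapsto(t,x)$ is a
homeomorphism of $\Delta_0$ onto a region $\cD$, and it is a $C^1$
diffeomorphism off $I$.  By \eqref{slope}, the lower boundary of $\cD$
is a curve $t=\sigma(x)$ with
\[
  \sigma=0\ \text{ on }I,\qquad\sigma'=-\sgn(x)\,L/N.
\]
Off $I$ it consists of two radial light rays.

We first find a null rectangle in $\cD$.  The function
$L/N=\tau h/r^2$ is continuous on $\cD$ and vanishes exactly on $I$.  It
is Lipschitz in $t$, because
$(\tau h)_t=(1-c^2)\,r^2(\alpha+\beta)/2$.  Let $\gamma^\pm_w$ be the
solution of $dt/dx=\pm L/N$ with $t(0)=w\ge0$.  By uniqueness and
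monotonicity, $\gamma^\pm_w\ge\sigma$.  Fix $x_1>x_0$ close to $x_0$, so
that for small $w$ these curves stay in $\cD$ for $|x|\le x_1$.

The difference $\gamma^+_w-\gamma^-_{w'}$ equals $w-w'$ at $x=0$.  It
increases strictly with $x$, except where both curves lie in $I$.  As
$y\ge\varphi$, it gains at least
$K^{-1}\int_{x_0}^{x_1}\tau(\varphi(x))\,dx>0$ on each of $[-x_1,0]$ and
$[0,x_1]$.  Hence, for $w_1$ small and $(w,w')\in[0,w_1]^2$, the two
curves meet in exactly one point, unless $w=w'=0$, when they meet along
$I$.  These points fill a null rectangle with one vertex removed.  They
approach $I$ as $(w,w')\to0$, and then $y\to0$.

We now reverse time, so that the missing vertex $q$ is the future one.
We label the two families of rays by parameters $u$ and $v$ on the past
edges.  The functions $N$ and $L$ are $C^1$ off $I$, so $(u,v)$ are
$C^1$ coordinates, and
\[
  N\,dt-L\,dx=\Omega e^{\theta}du,\qquad
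  N\,dt+L\,dx=\Omega e^{-\theta}dv,
\]
with $\Omega$ and $\theta$ continuous.  We choose the parameters in
$[0,1]$ so that $\Omega$ is constant on the past edges.

It remains to check the regularity in these coordinates.  The continuous
form $\omega=(N_x/L)\,dt+(L_t/N)\,dx$ satisfies
$d(N\,dt\mp L\,dx)=\pm\,\omega\wedge(N\,dt\mp L\,dx)$, that is,
\begin{equation}
  (\log\Omega+\theta)_v=\omega(\partial_v),\qquad
  (\log\Omega-\theta)_u=-\omega(\partial_u).
\label{struct}
\end{equation}
By \eqref{gauss}, $d\omega$ is continuous.  By \eqref{struct} and
Stokes' theorem, the alternating sum of $2\log\Omega$ over the corners
of a null rectangle is the integral of $d\omega$.  So $\Omega$ is $C^1$
and $\Omega_{uv}$ is continuous, and then $\theta$ is $C^1$ by
\eqref{struct}.  Also
\[
  r_u=\tfrac12\Omega e^{\theta}(V-\Gamma)<0,\qquad
  r_v=\tfrac12\Omega e^{-\theta}(V+\Gamma)>0
\]
are $C^1$.  We therefore have a classical solution on $\cR$, which is
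smooth in the case of Lemma~\ref{Lsmooth}.

The bounds on $r$ and $2m/r$ hold on $\cK$, and
$\iint\Omega^2du\,dv=2\iint NL\,dt\,dx$ is finite.  So $q$ is
non-central, and $\rho\to\infty$ at $q$.  All flow lines with $x\in I$
end at $q$, and they carry the particle number $8\pi x_0$.
\end{proof}

\section{Asymptotically flat solutions}

The solution of Section~3 exists up to the future light cone of $q$.  By
continuing its data along that cone, we obtain an isolated body whose
singularity can be seen from infinity.

\begin{theorem}
\label{Tnaked}
Let $p(\rho)$ be smooth, with $0<p'<1$ for $\rho>0$.  Suppose that
$p=k_0\rho^2$ for small $\rho$ and $p=k\rho^\nu$ for large $\rho$, where
$0<\nu<1$.  There are smooth, spherically symmetric, asymptotically flat
data on $\RR^3$, with compactly supported density and no trapped or
antitrapped spheres, having a smooth globally hyperbolic development
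with the following properties.  It has a shell-crossing singularity $q$,
at which $\rho$ and $p$ tend to infinity.  Outgoing light rays from
points arbitrarily close to $q$ reach future null infinity within a
bounded retarded time.
\end{theorem}

\begin{proof}
Such a law satisfies \eqref{causal}, \eqref{crit} and \eqref{gnl}, so we
may start from the smooth collapsing solution on the time reversal of
$\cD$.

{\bf 1.} To include vacuum we use $\psi$ as the unknown, as
in~\cite{MUK}, now normalized to vanish at $\rho=0$.  For small $\rho$
we have $\psi=2\sqrt2\arctan\sqrt{k_0\rho}$.  Thus $\rho$, $p$, $c$ and
$N$ extend smoothly as functions of $\psi$ through $0$, and $c(0)=0$.
In the coordinates $(t,r)$ of~\cite{LL}, the metric is
\[
  g=-N^2dt^2+\Gamma^{-2}(dr-NV\,dt)^2+r^2g_{S^2}.
\]
With $D:=\partial_t+NV\partial_r$, equations \eqref{MS} and
\eqref{constr} become
\begin{equation}
\begin{gathered}
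  D\psi+cNV_r=-\frac{2cNV}r,\qquad
  DV+cN\Gamma^2\psi_r=-N\Big(\frac m{r^2}+4\pi rp\Big),\\
  Dm=-4\pi r^2pNV,
\end{gathered}
\label{PG}
\end{equation}
and $m_r=4\pi r^2\rho$.  System \eqref{PG} is symmetrizable, also at
vacuum, with speeds $NV$ and $N(V\pm c\Gamma)$.  The sign of $\psi$ is
preserved along flow lines.  The constraint propagates, since
$W:=m_r-4\pi r^2\rho$ satisfies $DW+(NV)_rW=0$.

When $|V|<\Gamma$, the light rays $dr/dt=N(V\pm\Gamma)$ are spacelike
for \eqref{PG}.  On such a ray the constraint is the ODE
\begin{equation}
  \frac{dm}{dr}=4\pi r^2\,\frac{\rho\,\Gamma\mp pV}{\Gamma\pm V}.
\label{mode}
\end{equation}
We may therefore prescribe $\psi$ and $V$ freely on it as functions of
$r$, and find $m$ and $t$ by integration.

{\bf 2.} The future boundary $t=-\sigma(x)$ of our solution contains an
outgoing and an ingoing ray from $q$.  We keep the data on an initial
segment of each.  Beyond these segments we cut $\psi$ and $V$ off
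smoothly to zero, over $r$ intervals so short that $0<m<\frac18$ still
holds.

We continue the outgoing ray in vacuum, where $m$ is a constant $M$.  On
the ingoing ray we keep $V=0$, so that \eqref{mode} reads
$dm/dr=4\pi r^2\rho$.  We add a smooth bump of matter supported in
$\frac12<r<\frac34$.  As $\rho$ takes all positive values, we can adjust
its amplitude so that $m=0$ for $r\le\frac12$.  We stop this ray at
$r=\frac14$.  On both rays $2m/r\le\frac12$, and hence $|V|<\Gamma$.

We solve \eqref{PG} near the two extended rays, away from $q$.  By
uniqueness, these solutions agree with the original one near the
retained segments.  Choose null coordinates with $q=(0,0)$.  For some
$\eta>0$ we now have a smooth solution of \eqref{EE}, with
$r_u<0<r_v$, on
\[
  \big((-\eta,0]\times(-\eta,v_2]\big)\cup
  \big((-\eta,u_2]\times(-\eta,0]\big),
\]
with $q$ removed.  Near $v=v_2$ it is a vacuum solution of mass $M$, and
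near $u=u_2$ it is a vacuum solution of mass zero.  By Birkhoff's
theorem, we can attach a region of the Schwarzschild exterior along
$v=v_2$, and a region of Minkowski space, containing the center, along
$u=u_2$.

{\bf 3.} Join the two ends of this L-shaped set by a smooth spacelike
curve which passes to the past of $q$.  Continue it in the flat region
to the center, and in the Schwarzschild region to spatial infinity, so
that it ends as a slice of constant static time in each.  This gives a
smooth asymptotically flat hypersurface $\Sigma\cong\RR^3$, on which the
density has compact support and $r_u<0<r_v$.

The future domain of dependence of $\Sigma$ contains every point with
$u<0$ which lies to the future of $\Sigma$.  In particular it contains
the rays $u=-\eta'$, for small $\eta'>0$, from $\Sigma$ to null
infinity.  They pass through the points $(-\eta',-\eta')$, which tend to
$q$.  Their retarded times are bounded by that of the ray $u=0$.  At $q$
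we have $\rho\to\infty$ by Theorem~\ref{Tcross}, so $p=k\rho^\nu$ and
$\mathrm{Ric}(U,U)=4\pi(\rho+3p)$ also tend to infinity.
\end{proof}

\end{document}
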